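# The finite primitive groups whose Sylow subgroups have orbits of equal length

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p$, we determine the almost simple primitive permutation groups in which all orbits of a Sylow $p$-subgroup have the same length. This solves a problem of Bamberg, Bors, Devillers, Giudici, Praeger and Royle, and turns their reduction theorem into a classification of all finite primitive groups with this property.

## 1. Introduction

A finite permutation group $G$ has *Property $(*)_p$* if $P_\omega\in\mathrm{Syl}_p(G_\omega)$ for every point $\omega$ and every $P\in\mathrm{Syl}_p(G)$. For a transitive group of degree $n$, this says that all $P$-orbits have length $n_p$, the $p$-part of $n$. It holds automatically if $p\nmid|G_\omega|$ or $pn_p>n$.

**Previous results.** Tornier [23] settled the natural actions of $A_n$ and $S_n$. Bamberg et al. [2, Theorem 1.3] reduced the primitive case to almost simple groups. They classified the 2-transitive examples [2, Theorem 1.5] and, by computer, the almost simple examples of degree at most $4095$ [2, §4.5]. They posed the general almost simple case as Problem 1.4, and asked whether there are any further examples.

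Property $(*)_p$ says that $G_\omega$ is *$p$-subnormal* in $G$. This notion comes from the Kegel–Wielandt conjecture, proved by Kleidman [15]. Guralnick, Kleidman and Lyons [14] proved:

> If $p\ge5$ and $X$ is a proper $p$-subnormal subgroup of a nonabelian simple group $T$, with $p\mid|X|$, then $(T,X)=(A_n,A_{n-1})$ with $pn_p>n$, or $p=5$ and $(T,X)=(U_3(5),A_7)$ or $(HS,M_{22})$.

This leaves the primes $2$ and $3$. It also leaves, for every $p$, the case where $p$ divides the order of the stabiliser in $G$ but not in its socle. We settle all these cases.

**Theorem.** *Let $G$ be an almost simple primitive group of degree $n$, with socle $T$ and point stabiliser $H$. Let $p$ be a prime dividing $|H|$. Then $G$ has Property $(*)_p$ if and only if one of the following holds.*

* *(a) $pn_p>n$.*
* *(b) $p=2$, $T=L_2(q)$ with $q$ even, $H\cap T=D_{2(q+1)}$, and $|G:T|$ is odd.*
* *(c) $(G,n,p)$ is one of $(M_{11},12,3)$, $(U_3(3),36,3)$, $(U_3(3).2,36,3)$, $(U_4(3),112,2)$, $(Sp_6(2),135,3)$.*

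*If $n>4095$, then (a) occurs only for $A_n$ and $S_n$ in their natural actions, and for $PGL_2(q)$ on $q+1$ points, with $q$ a Mersenne prime and $p=2$.*

Together with [2, Theorem 1.3], this determines all finite primitive groups with Property $(*)_p$.

For $n\le4095$ we rely on the computation in [2]. The new result is the classification for all $n>4095$, and it requires no further machine computation. We use the classification of finite simple groups, their standard structure theory [11], and the published lists of maximal subgroups and class sizes in [3, 7, 8, 9, 24].

## 2. Tools

We write $L^+=L$ and $L^-=U$, and use $r$ for the characteristic of a group of Lie type. The number of Sylow $p$-subgroups of $X$ is $\nu(X)$. The proportion of points fixed by $x$ is $\mathrm{fpr}(x)$.

Write $X\le_pK$ if $X\cap P\in\mathrm{Syl}_p(X)$ for every $P\in\mathrm{Syl}_p(K)$. In this situation $P$ always denotes a Sylow $p$-subgroup of $K$, we put $Q=X\cap P$, and $K$ acts on the cosets of $X$. A nonabelian simple group is *rigid* if it has no proper $p$-subnormal subgroup of order divisible by $p$.

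**Lemma 2.1.** *Let $X\le_pK$.*

* *(a) The relation $\le_p$ is transitive, holds for subnormal subgroups, and passes to quotients. Also $O_p(X)\le O_p(K)$.*
* *(b) We have $X\cap M\le_pM$ if $M$ contains $X$, is subnormal in $K$, or has $p'$-index in $K$. In the last case $|X\cap M|_p=|X|_p$.*
* *(c) If $X$ contains one Sylow $p$-subgroup of $K$, it contains them all. A simple group is rigid if it has cyclic Sylow $p$-subgroups or a rigid simple subgroup of $p'$-index.*
* *(d) If $P$ normalises a $p'$-subgroup $N$ and $x\in Q$, then $[N,x]\le X$.*

*Proof.* Parts (a)–(c) follow directly from the definition and Sylow's theorem. In the cyclic case, $X$ contains every subgroup of order $p$. For (d), $N\langle x\rangle$ is subnormal in $NP$, so by (b) and (c) the group $X$ contains all its Sylow $p$-subgroups. ∎

For a nontrivial $p$-element $x\in K$, put
$$\theta_K(x)=\frac{|x^K|}{|x^K\cap P|}.$$
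Thus $1/\theta_K(x)$ is the proportion of Sylow $p$-subgroups containing $x$. Counting arguments of this kind go back to [14, 15].

**Lemma 2.2.** *Let $x\in X\le_pK$ be a nontrivial $p$-element.*

*(a) We have $\theta_X(x)=\theta_K(x)$. Hence the numerator of $\theta_K(x)$ divides $|x^X|$, and*
$$|x^K|/|P|<\theta_K(x)\le\min(|x^X|,|X|_{p'}).\tag{1}$$

*(b) Every point is fixed by exactly $|x^K\cap Q|\ge1$ elements of $x^K\cap P$. Hence $\mathrm{fpr}(x)=|x^K\cap Q|/|x^K\cap P|$.*

*(c) If the action is faithful, the exponent of $P$ is at most $|K:X|_p$.*

*Proof.* The map $P\mapsto P\cap X$ is $X$-equivariant, so its fibres have equal size. This gives (a). The groups $P_\omega$ are all $K$-conjugate to $Q$, which gives (b) and (c). ∎

Call $L\le K$ *accessible* if every $p$-subgroup of $N_K(L)$ normalises some $E$ with $L\trianglelefteq E$ and $p\nmid|K:N_K(E)|$.

**Lemma 2.3.** *If $X\le_pK$, $L$ is accessible, and $x\in N_X(L)$ is a $p$-element, then $X\cap L\langle x\rangle\le_pL\langle x\rangle$.*

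*Proof.* Choose $E$ and $P$ with $x\in P\le N_K(E)$. Each step of
$$K\ge EP\ge E\langle x\rangle\ge L(P\cap E\langle x\rangle)\ge L\langle x\rangle$$
is subnormal or of $p'$-index. Apply Lemma 2.1(b). ∎

The standard wreath product descriptions of Sylow subgroups [6; 11, §4.10] show that the following natural subgroups are accessible. In each case $E$ is a product of commuting copies of $L$.

* For $p=2$: $A_8$ in $S_m$. For odd $q$, also $SL_4^\pm(q)$, $Sp_4(q)$ and $\Omega_8^+(q)$ in larger classical groups of the same kind.
* For $p=3$: $A_9$ in $S_m$.
* For odd $p$ dividing $q-\epsilon$: $SL_p^\epsilon(q)$ in $GL_m^\epsilon(q)$.

We apply Lemma 2.3 to accessible subgroups without further comment.

**Lemma 2.4.** *Let $L$ be nonabelian simple with $p\mid|L|$. Let $K=L\wr\langle x\rangle$, where $x$ has order $p$, and suppose $x\in X\le_pK$. Then the projection $A$ of $X\cap L^p$ to the first factor has $p$-power index in $L$. If $A=L$, then $L^p\le X$. If $p=2$ and $L=L_2(q)$ with $q$ odd, then $X$ contains a nontrivial unipotent element of the first factor.*

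*Proof.* Take $P=S\wr\langle x\rangle$ with $S\in\mathrm{Syl}_p(L)$. For $g\in L$, the group $X\cap P^{(g,1,\dots,1)}$ meets the coset $L^px$. Hence $A$ meets $g^{-1}S$, and so $L=AS$.

If $A=L$, the $x$-invariant subdirect product $X\cap L^p$ is either $L^p$ or a diagonal subgroup. A diagonal subgroup is not $p$-subnormal in $L^p$.

For the last assertion we may assume $A\ne L$. By [13], $q$ is a Mersenne prime and $A$ is a Borel subgroup. Suppose $X$ meets the first factor trivially. Then $|X\cap L^2|=|A|=|L|_{2'}=\theta_K(x)$. So $x$ acts fixed-point-freely on $X\cap L^2\cong A$, which is impossible as $A$ is nonabelian. The intersection is therefore a nontrivial normal subgroup of $A$, and contains $O_r(A)$. ∎

We use three further published results. The first two apply to nonidentity elements in faithful transitive actions of almost simple groups.

* **(F1)** [18] If the socle is of Lie type over $\mathbb F_q$ with $q\ge4$, and is not $L_2(q)$, then $\mathrm{fpr}(x)\le4/(3q)$.
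* **(F2)** [16] If the socle has type ${}^2F_4$, $F_4$, $E_6^\pm$, $E_7$ or $E_8$, then $\mathrm{fpr}(x)\le1/(q^4-q^2+1)$.
* **(F3)** [10] Let $D$ be a class of involutions in a finite group, any two of which have product of order $3$. Then $\langle D\rangle'$ is a 3-group and $|D|$ is a power of $3$.

**Standing hypothesis.** From now on $G,T,H,p$ are as in the Theorem, $G$ has Property $(*)_p$, and $n>4095$. Put $H_0=H\cap T$. Then $H_0\le_pT$ and $O_p(H_0)=1$. The degree bound excludes the socles
$$A_5,\dots,A_8,\ L_2(7),\ L_2(8),\ L_3(3),\ L_3(4),\ U_3(3),\ U_4(2),\ Sp_6(2),\ M_{11},\ M_{12},\ M_{22}.$$
In Sections 3–7 we treat the case $p\mid|H_0|$, where by [14] we may assume $p\le3$. Section 8 treats the case $p\nmid|H_0|$. Statements about a subgroup $X$ assume neither maximality nor a bound on the index.

## 3. Alternating groups

**Proposition 3.1.** *Let $p=2$ and $m\ge7$, or $p=3$ and $m\ge9$. If $X\le_pS_m$ and $p\mid|X|$, then $X\ge A_{m-1}$. For $p=3$, the groups $A_7$ and $A_8$ are rigid.*

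*Proof.* The values of $\theta$ on elements with $1,2,\dots$ cycles of length $p$ are as follows.

| Group | $p$ | $\theta$ |
|---|---|---|
| $S_7$ | 2 | $7,\ 21,\ 35$ |
| $S_8$ | 2 | $7,\ 21,\ 35,\ 105/17$ |
| $S_7$ | 3 | $35/2,\ 70$ |
| $S_9$ | 3 | $28,\ 280,\ 1120/13$ |

A subgroup of $S_9$ of order divisible by $35$ contains a natural $A_7$. So $A_7$, and hence $A_8$, is rigid for $p=3$. In $S_9$ it follows that $X$ contains a 3-cycle. Its $X$-class has size divisible by $28$, which forces $X\ge A_8$.

Let $p=2$ and $m\le8$. A class of transpositions of size divisible by $7$ generates $S_7$ or $S_8$. So if $X\not\ge A_7$, all its involutions are double transpositions and $21\mid|X|$. As $O_2(X)=1$, this forces $X=L_3(2)$. But there $\theta_X=21/5$.

In general put $b=8$ for $p=2$ and $b=9$ for $p=3$. An element of order $p$ acts nontrivially on some invariant $b$-set, so $X$ contains a natural $A_{b-1}$. Choose $\Gamma$ maximal with $\mathrm{Alt}(\Gamma)\le X$ and $|\Gamma|\ge b-1$. If $|\Gamma|\le m-2$, apply the result for $A_b$ to a set with $b-2$ points in $\Gamma$ and two outside. This enlarges $\Gamma$, a contradiction. ∎

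Thus alternating socles give only natural actions, and these satisfy (a) by [23].

## 4. Defining characteristic

Let $X\le_pK$ with $p\mid|X|$, where $K$ is of Lie type in characteristic $p\le3$ and is generated by its root groups. Each chamber $c$ of the building corresponds to a Sylow subgroup $U_c$. Put $Q_c=X\cap U_c$.

Let $F$ be the set of chambers fixed by $Q$. Each chamber is fixed by exactly one Sylow subgroup of $X$. So **the $X$-translates of $F$ partition the chambers**, and $|F|\,\nu(X)=|K:B|$ for a Borel subgroup $B$. The set $F$ is convex and contains no two opposite chambers.

The group $Q_c$ fixes either one or all of the chambers in a panel through $c$. In the first case call the panel *active*; this does not depend on the choice of $c$ in the panel. If all panels through some chamber are active, then $|F|=1$ and $X$ is chamber-transitive.

By Lemma 2.1, the stabiliser in $X$ of a residue induces on it a $p$-subnormal subgroup with the same active panels.

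### 4.1. Rank one

Here $|F|=1$, so $K=XB$. Apart from $L_2(9)$ and $U_3(3)$, the factorisation tables [17] allow a proper $X$ only when $K=L_2(q)$, $q$ is even and $X=D_{2(q+1)}$.

### 4.2. Projective planes

In a generalised $m$-gon, view $F$ as a set of edges of the incidence graph. It is a tree of diameter at most $m$. Each of its vertices is either a leaf or *full*, meaning that all edges at that vertex lie in $F$.

For $L_3(q)$, the tree is an edge, a star, or a double star with $2q+1$ edges. The last is impossible because $2q+1\nmid(q+1)(q^2+q+1)$.

Suppose $F$ is a star, by duality centred at a point. Then each $Q_{(v,\ell)}$ consists of elations with centre $v$. But a nontrivial such elation also fixes a flag $(w,\ell')$ with $w\ne v$, and so lies in $Q_{(w,\ell')}$. This is a contradiction. Hence $|F|=1$.

### 4.3. Quadrangles

Let $K$ be $PSp_4(q)$, $U_4(q)$ or $U_5(q)$. We first show:

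(†) *If $K=PSp_4(q)$ or $U_4(3)$, then $Q$ does not lie in a transvection group.*

Otherwise the centres of the conjugates of $Q$ form an $X$-invariant ovoid. The line joining two centres contains a third. This is impossible in the symplectic case, since an ovoid of $W(q)$ has no three collinear points in the projective space [20, §1.8].

In $U_4(3)$, all four isotropic points on such a line are centres. A centre off the line is perpendicular to none of them, so it spans a nondegenerate plane with them. The corresponding transvections generate $SU_3(3)$, contradicting $|Q|=3$. This proves (†).

Suppose $F$ is neither an edge nor a star. Choose a central vertex $v$, and call the vertices of its type points. Let the quadrangle have order $(s,t)$, and let $k\ge1$ of the lines on $v$ be full. A point in $v^X$ is collinear with $s(t+1-k)$ other points of $v^X$. Any other point is collinear with $t+1$ of them. So $s(t+1-k)-(t+1)$ is a nonprincipal eigenvalue of the collinearity graph. These eigenvalues are $-(t+1)$ and $s-1$, whence
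$$k=t+1\quad\text{or}\quad k=t-t/s.$$

In the natural module, $v$ is an isotropic 1-space or 2-space. In the first case, $k$ counts the isotropic points of a subspace of $v^\perp/v$. In the second, if $K\ne U_5(q)$, it counts the common zeros of some symmetric or Hermitian forms in two variables. So in these cases $k\in\{1,2,q+1,t+1\}$. In the remaining case $t/s$ is not an integer.

The integral values of $t-t/s$ are $q-1$, $q^2-q$ and $q^3-q$, for $PSp_4$, $U_4$ and $U_5$ respectively. So $k=t-t/s$ is possible only in $Sp_4(2)$, $PSp_4(3)$ and $U_4(2)$. Excluding these three groups, we obtain
$$\nu(X)\in\{st+1,\ (s+1)(st+1),\ (s+1)(t+1)(st+1)\}.$$
In the first case $Q$ fixes every point collinear with $v$. It then lies in a transvection group, up to a graph automorphism of $Sp_4(2^f)$.

Assume $X\ne K$, and consult [3] for subgroups of order divisible by $p(st+1)$.

* In $U_5(q)$ the only candidate is $L_2(11)<U_5(2)$. It has $\nu=55$, which is not divisible by $33$.
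* In $U_4(q)$ with $q\ge4$, the group $X$ lies in a subgroup of type $GU_3(q)$. So it contains $SU_3(q)$ by §4.1. Then $\nu(X)=st+1$ and $Q$ is nonabelian, a contradiction.
* In $PSp_4(q)$ with $q\ge4$, the group $X$ lies in $L_2(q^2).2$ or $Sz(q)$. Then $\nu(X)=q^2+1$, contrary to (†), unless $p=2$ and $X=L_2(q^2).2$. In that case $F$ is a star, so $Q$ lies in an abelian unipotent radical. But $Q$ is nonabelian.
* In $U_4(3)$, (†) gives $\nu(X)\in\{112,280,1120\}$. A proper subgroup of order divisible by $7$ lies in $L_3(4)$, $U_3(3)$ or $A_7$. Hence **$X=L_3(4)$**, of index $162$.

### 4.4. Higher rank

We claim that $|F|=1$ when $K$ is $PSp_6(q)$, $U_6(q)$, $\Omega_7(q)$ or $P\Omega_8^-(q)$, with $q\le3$.

Call a plane or line of the polar space *active* if, respectively, its point-line residue contains an active panel, or a $p$-element of its stabiliser in $X$ moves a plane through it. By §4.2, all panels in the residue of an active plane are active. So the claim holds if an active plane contains an active line. Assume that this does not happen.

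Suppose a plane $\pi$ is active, and let $c=(v,\ell,\pi)$. Then $Q_c$ moves a point of $\ell$ and fixes all planes through $\ell$, so these planes are active. By connectedness, all planes are active and no line is. Then $F$ is a single panel, and $X$ is transitive on lines. There is no such factorisation of $K$ [17].

Hence no plane is active. So each $x\in Q$ centralises every totally singular subspace that it stabilises. In particular, $Q$ lies in the unipotent radical $U_\pi$ of a plane stabiliser. There are three cases.

*Case $K=\Omega_8^-(2)$.* An involution $x\in Q$ fixes all singular vectors in the kernel of the linear form $u\mapsto(u,ux)$. These span at least a hyperplane, so $x$ is a transvection. But $K$ contains none.

*Case $K$ orthogonal, $q=3$.* Put $W=\pi^\perp/\pi$. Then $Z(U_\pi)=\Lambda^2\pi$ and $U_\pi/Z(U_\pi)=\pi\otimes W$, with commutator $(w,w')\,a\wedge a'$. A long root element acts nontrivially on some invariant singular line, so $Q\cap\Lambda^2\pi=1$. Thus $Q$ is abelian.

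The image of $Q$ lies in $\ell\otimes W$ for some line $\ell\subset\pi$. If the image contains a tensor of rank two, this holds because $a_1\wedge b_1+a_2\wedge b_2=0$ forces $b_i\in\langle a_1,a_2\rangle$. Otherwise its tensors share a factor, and the assertion follows because $W$ is anisotropic. So $Q$ fixes, and hence centralises, all planes through $\ell$. Then $Q$ centralises $\ell^\perp$ and consists of long root elements, a contradiction.

*Case $K$ symplectic or unitary.* For $1\ne x\in Q$, the form $(u,vx-v)$ on the 3-space $V/\pi$ has no isotropic vector outside its radical. So it has rank one, or $K=PSp_6(3)$ and it is anisotropic of rank two.

Two independent forms of rank one have a sum or difference violating this condition. In $PSp_6(3)$, the four forms in a pencil would therefore have at most $4+1+1+1$ zeros in total, yet their zeros must cover all $13$ points. So $|Q|=p$ in every case.

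Now $Q$ induces transvections on $v^\perp/v$ for a suitable point $v$. This contradicts (†), unless $K=U_6(2)$. There the centres of the transvections in $X$ form an ovoid of $33$ points, contrary to (F3). The claim follows.

In any diagram of rank at least three, each edge lies in a subdiagram for which, as just shown, one active panel makes all panels of the residue active. Some panel is active because $Q\ne1$. Hence $|F|=1$. Seitz's classification of chamber-transitive subgroups [21] now gives:

**Proposition 4.1.** *For $p=r\le3$, the groups $L_3(q)$ and all simple groups of Lie type of rank at least three, except $L_4(2)$, are rigid.*

### 4.5. Hexagons and octagons

The fixed tree of a nontrivial unipotent element lies in a ball of radius $3$ in a hexagon, or radius $4$ in an octagon. Counting edges gives
$$\theta_T(x)\ge q^3+1,\qquad \frac{(q+1)(q^8+q^4+1)}{q^4+q+1}>q^5,\qquad q^6+1$$
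for $G_2(q)$, ${}^3D_4(q)$ and ${}^2F_4(q)'$ respectively. Equality holds for central root elements.

Compare this with the nonparabolic maximal subgroups [3, 7, 8, 24]. Root elements of $L_2(q')$, $SL_3(q)$ and $SU_3(q)$ have $\theta$ equal to $q'+1$, less than $q^2+q+1$, and equal to $q^3+1$, respectively. In $Sz(q)$ and $Sp_4(q)$ they have $\theta=q^2+1$. In subfield subgroups, and in $G_2(q)<{}^3D_4(q)$, the displayed formulas apply. For torus normalisers and the isolated small subgroups use (1); for $L_2(13)<G_2(4)$, note that $\theta=91/3$.

With $n>4095$, the only subgroups that survive are:

* the normalisers of $SU_3(q)$ and ${}^2G_2(q)$ in $G_2(q)$;
* $7^2{:}SL_2(3)$ in ${}^3D_4(2)$.

In the first case $\nu=q^3+1$ for the normal subgroup named. So $F$ is an entire ball, and its nonabelian Sylow subgroup lies in a root group, which is impossible. In the second, $\nu(7^2{:}2)=49$ does not divide $|T:B|=2457$. So there are no examples.

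## 5. The prime 2 in odd characteristic

**Lemma 5.1.** *Let $q\ge5$ be odd, and let $X\le_2PGL_2(q)$ have even order. Then $r\mid|X|$. If $X<L_2(q)$, then $X$ lies in a Borel subgroup.*

*Proof.* Let $q\equiv\epsilon\pmod4$ and $a=(q-\epsilon)_2$. Inner and outer involutions have $\theta=q(q+\epsilon)/(a+2)$ and $q(q-\epsilon)/a$ respectively. Both numerators are divisible by $r$.

Suppose $X<L_2(q)$ lies in no Borel subgroup. By Dickson's list, $q$ is not prime and $X$ is a subfield subgroup or $A_5$. Then $\theta_X<q\le q(q+\epsilon)/(a+2)$, a contradiction. ∎

So if $T=L_2(q)$, then $G$ is 2-transitive and [2, Theorem 1.5] applies. If $T={}^2G_2(q)$, then $|P|=8$, so $\mathrm{fpr}(x)\ge1/7$ for an involution $x$. This contradicts (F1), as $q\ge27$. We now exclude these two families.

A *fundamental subgroup* is a subgroup $J\cong SL_2(q)$ generated by two opposite long root groups. Let $\mathcal F(P)$ be the set of those $J$ with $J\cap P\in\mathrm{Syl}_2(J)$. By Aschbacher [1] (see [11, §4.10]), distinct members of $\mathcal F(P)$ commute. Hence fundamental subgroups, and products of two commuting ones, are accessible.

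**Lemma 5.2.** *Let $y$ be an involution in a 2-subnormal subgroup $X$. Then $X$ contains a long root element in each of the following cases.*

* *(i) $y$ induces on some fundamental subgroup an involution of $PGL_2(q)$, lying outside $L_2(3)$ if $q=3$.*
* *(ii) $q\ge5$ and $y$ interchanges two commuting fundamental subgroups.*
* *(iii) $y$ acts on an accessible natural $SL_4(3)$ as a matrix with square $-1$, on an accessible natural $SU_4(3)$ as $\mathrm{diag}(1,1,-1,-1)$, or on an accessible natural $Sp_4(3)$ as an inner involution.*

*Proof.* Parts (i) and (ii) follow from Lemmas 5.1, 2.1(d) and 2.4.

In (iii), pass to the simple quotient. In the first two cases $\theta=4212/52=81$ and $\theta=5670/70=81$, so $81\mid|X|$.

In $PSp_4(3)\cong U_4(2)$ the two values of $\theta$ are $45/5$ and $270/22$. The second gives $27\mid|X|$. If only the first class occurs, $X$ contains at least nine transvections of $U_4(2)$, no two of which commute. Three with noncollinear centres generate $3^{1+2}{:}2$, so again $27\mid|X|$.

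Thus $X$ meets an extraspecial unipotent radical $3^{1+4}$, $3^{1+4}$ or $3^{1+2}$ in a subgroup of order at least $27$, $27$ or $9$ respectively. Such a subgroup contains the centre, which is a long root group. ∎

**Lemma 5.3.** *Let $L$ be a simple orthogonal group of dimension $d\ge7$ over a field of odd order. Let $y$ be an inner-diagonal involution, and suppose $y\in X\le_2L\langle y\rangle$. Then $X$ contains a long root element.*

*Proof.* Lift $y$ to a similarity. It acts nonscalarly on an invariant 4-space $W$ of plus type. If it is an isometry of order two, choose $W$ from the eigenspaces. Otherwise $V$ is an orthogonal sum of invariant planes on which $y$ is nonscalar, and we take two of the same type.

Since $\Omega(W)$ is a product of two fundamental subgroups, Lemma 5.2 applies if $q\ge5$. It also applies if $q=3$ and the multiplier is $-1$, because then $y|_W=g_1\otimes g_2$ with $\det g_1\det g_2=-1$.

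So let $q=3$ and $y\in PSO(V)$, and replace $X$ by its preimage in $O(V)$. An involution both of whose eigenspaces contain singular vectors acts as $\mathrm{diag}(1,-1)$ on a fundamental subgroup. Assume $X$ has no such involution. Up to sign, a nonscalar element of $X$ with scalar square is then one of:

1. a reflection, with $d$ odd;
2. a product of two commuting reflections, supported on an anisotropic plane;
3. an element with square $-1$, with $d$ even.

A *frame* is a largest set of pairwise orthogonal vectors of equal nonzero norm, taken up to sign. It has size $m\in\{d-1,d\}$, and $m\ge7$. Its stabiliser has odd index in $O(V)$ and induces $S_m$ with abelian kernel.

An element of type 2 or 3 permutes some frame nontrivially. If $X$ contains one, then by Proposition 3.1 it induces at least $A_{m-1}$ on that frame. So $Q$ is nonabelian, and therefore $X$ induces at least $A_{m-1}$ on every frame.

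In particular, $X$ has a nonscalar element with scalar square that fixes an axis of a frame. This cannot have type 3, so $X$ contains an element of type 2 in any case. Choose a frame that diagonalises it. Its conjugates then generate a product of four coordinate reflections, contrary to our assumption.

Hence only type 1 occurs, and $d=2k+1$. No two reflections in $X$ commute, so any two have product of order $3$. By (F3), $\theta_X(y)$ is a power of $3$. But $|y^L|=3^k(3^k\pm1)/2$, while $|y^L\cap P|\le d<(3^k\pm1)/2$. This contradicts Lemma 2.2(a). ∎

### Step 1: $H_0$ contains a long root element

Let $y\in H_0$ be an involution. Orthogonal groups are covered by Lemma 5.3.

*Symplectic groups.* For $q=3$ use Lemma 5.2(iii). For $q\ge5$, part (i) applies if $y$ lifts to an element with square $-1$, and part (ii) applies otherwise.

*Linear and unitary groups.* The element $y$ is nonscalar on an invariant 2-space with an invariant complement, orthogonal in the unitary case. So (i) applies if $q\ge5$. In $L_d(3)$, part (i) or (iii) applies according as a lift has square $1$ or $-1$.

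In $U_d(3)$, part (i) applies if $y$ has no lift of order two in $GU_d(3)$. Otherwise (iii) applies, unless $y$ is the image of a reflection. Suppose all involutions of $H_0$ are of this last kind. Then $d\ge5$ and no two commute, so any two have product of order $3$. By (F3), $O_3(H_0)\ne1$. Hence $H_0$ is parabolic, and contains long root elements.

*Exceptional groups.* The groups $G_2(q)$ and ${}^3D_4(q)$ have one class of involutions, and (i) applies inside a long root $SL_3(q)$.

In $F_4,E_6^\pm,E_7,E_8$, the group $P$ normalises a subsystem subgroup $L$ of type $B_4,D_5^\pm,D_6,D_8$ respectively. It induces inner-diagonal automorphisms on $L$, and $C_P(L)$ has a unique involution [11, §4.5]. This involution does not fix every point. So some conjugate of $H_0$ contains an involution of $P$ acting nontrivially on $L$, and Lemma 5.3 applies.

### Step 2: $H_0$ contains no fundamental subgroup

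Suppose $J\le H_0$. Every Sylow 2-subgroup of $H_0$ contains a Sylow 2-subgroup of an $H_0$-conjugate of $J$. So every point is fixed by some member of $\mathcal F(P)$.

For $F_4,E_6^\pm,E_7,E_8$ we have $|\mathcal F(P)|\le8$, contrary to (F2). Next consider $G_2$, ${}^3D_4$, $L_3^\pm$, $L_4^\pm$, $PSp_4$, $\Omega_7$ and $P\Omega_8^\pm$. In these groups the members of $\mathcal F(P)$ share their central involution. That involution would fix every point, which is absurd.

This last argument does not use maximality. So in a larger classical group, a point stabiliser containing $J$ contains every natural $SL_4^\pm(q)$, $Sp_4(q)$ or $\Omega_8^+(q)$ that contains $J$. Any two members of $\mathcal F(P)$ lie in such a subgroup. Hence each of them fixes every point, again a contradiction.

### Step 3: parabolic subgroups

Suppose $O_r(H_0)=1$. By Step 1 and the Baer–Suzuki theorem, two long root elements of $H_0$ lie in opposite root groups of some $J$. They generate $J$ if $q=3$. Otherwise they generate an irreducible subgroup of even order modulo $Z(J)$, and Lemma 5.1 gives $J\le H_0$. This contradicts Step 2.

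So $H_0$ is parabolic, by the Borel–Tits theorem, and its Levi subgroup contains no fundamental subgroup. There are four possibilities.

*A Borel subgroup of $L_3^\pm(q)$, or a maximal parabolic of $G_2(q)$ or ${}^3D_4(q)$.* Here $n_2=(q+1)_2$. But $T$ has an element of order $(q^2-1)_2$, contrary to Lemma 2.2(c).

*A Borel subgroup of $G_2(q)$.* An involution has fixed point ratio $3/(q^4+q^2+1)$, and $Q$ has three involutions. By Lemma 2.2(b), $P$ has $q^4+q^2+1>|P|$ involutions, which is absurd.

In the other two cases $H_0$ stabilises a maximal totally isotropic subspace, of dimension $m\ge2$. Work in the matrix group, and let $C$ be the class of involutions with a 2-dimensional $(-1)$-eigenspace. Put $h=\lfloor m/2\rfloor$ and $a=(q^2-1)_2/2$, so that $4\le a\le q+1$. The group $P$ permutes $m$ orthogonal nondegenerate planes. An element of $C\cap P$ either fixes them all or interchanges one of $h$ pairs.

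*Symplectic groups.* Here $|C\cap P|=m+2ah$. Reflections of the Levi subgroup $GL_m(q)$ give $|C\cap Q|\ge m+2h$. So for $y\in C$,
$$\frac{q+1}{q^m+1}=\mathrm{fpr}(y)\ge\frac2{q+2}.$$
This forces $(m,q)=(2,3)$ and $n=40$.

*Unitary groups of dimension $d$.* A Sylow 2-subgroup of $GU_2(q)$ has order at most $2a^2$ and contains at most $a+2$ reflections. Hence
$$|C\cap P|\le m+m(a+2)+\tbinom m2(a+2)^2+2a^2h\le m(a+2)(m+2ah).$$
Reflections of $GL_m(q^2)$ give $|C\cap Q|\ge m+2ah$. Let $d'$ be the largest odd integer at most $d$. Then
$$\frac{q+1}{q^{d'}+1}=\mathrm{fpr}(y)\ge\frac1{m(q+3)}.$$
This forces $(d,q)=(4,3)$ and $n=112$.

So there are no examples with $n>4095$.

## 6. The prime 3 in other characteristics

**Lemma 6.1.** *Let $p$ be an odd prime dividing $q-\epsilon$, with $q\ge4$. Let $X\le_pK=PGL_p^\epsilon(q)$ with $p\mid|X|$. Then $X$ is not $p$-soluble. If $p=3$, then $X\ge L_3^\epsilon(q)$.*

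*Proof.* Take $P$ in the monomial group $D.S_p$, and put $A=P\cap D$.

Suppose $X\cap P^g\le A^g$ for all $g$. Then $X\cap M\le_pM$ for each $M=(GL_2^\epsilon(q)\times GL_1^\epsilon(q)^{p-2})/Z$ containing $D$, since $A\in\mathrm{Syl}_p(M)$. Choose $M$ so that $Q$ acts nontrivially on its factor $L_2(q)$. That factor has cyclic Sylow $p$-subgroups, so $X\ge SL_2(q)$. This suffices for $p\ge5$. For $p=3$ it contradicts our supposition, since $z=\mathrm{diag}(\omega,\omega^2,1)$ is conjugate to a permutation matrix. Here $\omega$ is a primitive cube root of unity.

So we may take $x\in Q\setminus A$. If $p\ge5$, then $X\cap D.S_p$ induces at least $A_p$, and we are done.

Let $p=3$, and suppose $X\not\ge L_3^\epsilon(q)$. We have $x^K\cap A\subseteq\langle z\rangle$. By Lemmas 2.2(b) and 2.1(d), every point is fixed by $z$ or by $O_{3'}(D)$. By (F1), this forces $O_{3'}(D)=1$, so $q=4$ or $8$.

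If $x$ is conjugate to $z$, then $\theta_K(x)$ is $2240/8=280$ or $68096/56=1216$ respectively. No subgroup other than those containing the socle has order divisible by this number. Otherwise $x$ is irreducible, and $\theta_K(x)$ is $960/6=160$ or $96768/54=1792$. Then $X$ lies in a parabolic subgroup, a contradiction. ∎

For the rest of this section, $p=3$ and $q\equiv\epsilon\pmod3$.

**Lemma 6.2.** *Let $x\in X\le_3PGL_m^\epsilon(q)$ have order $3$. Then $X\ge L_m^\epsilon(q)$ in each of these cases:*

* *$q\ge4$ and $m\ge3$;*
* *$q=2$, $m\ge4$, and $x$ either is not diagonalisable or has an eigenspace of dimension at least $3$.*

*Proof.* Let $W$ be an invariant 3-space on which $x$ is nonscalar, with an invariant complement (orthogonal if $\epsilon=-$). Put $Y=SL^\epsilon(W)$. If $q\ge4$, then $Y\le X$ by Lemma 6.1.

Let $q=2$, so $Y=3^{1+2}{:}Q_8$. If $x$ induces an outer automorphism on $Y$, then $X\cap Y$ covers $Q_8$ by Lemma 2.1(d). So either $Y\le X$, or $X\cap Y$ is, modulo $Z(Y)$, the stabiliser $Q_8$ of an isotropic point fixed by $x$. If $x$ is not diagonalisable there is no such point, and $Y\le X$.

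Otherwise, choose a nondegenerate 3-space $V_1$ in one eigenspace and a nonisotropic vector $e$ in another. Take $W=W_2\perp\langle e\rangle$, for any nondegenerate 2-space $W_2<V_1$. The preceding paragraph shows that $X$ contains a transvection with centre in $W_2$.

The isotropic points and nondegenerate 2-spaces of $V_1$ form the affine plane of order $3$. The centres of transvections of $X$ form a subspace meeting every line, hence the whole plane. So $X\cap Y$ contains more than one involution, and $Y\le X$ for every such $W$.

In all cases, repeat the argument with $x$ replaced by a generator of $Z(Y)$, and iterate. We find that $X$ contains every coordinate $SL_3^\epsilon(q)$ for some basis, orthonormal if $\epsilon=-$. These generate a subgroup of $3'$-index in $SL_m^\epsilon(q)$, so Lemma 2.1(c) applies. ∎

### 6.1. Classical groups

Lemma 6.2 deals with $L_m^\epsilon(q)$, $m\ge3$, apart from two classes of elements.

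* In $U_6(2)$, the class with eigenvalue multiplicities $(2,2,2)$ has $\theta=4730880/210=2^{11}\cdot11$. No proper subgroup has order divisible by this. So $U_6(2)$ is rigid.
* In $U_5(2)$, the class with multiplicities $(2,2,1)$ has $\theta=42240/66=640$. The only $H_0$ with $n>4095$ is $L_2(11)$, which violates (1).

Every other classical group has a subgroup of $3'$-index of type $GL_m^\epsilon(q)$, acting naturally on a subspace of dimension $2m$. For $L_d^{-\epsilon}(q)$ it lies inside $Sp_{2m}(q)$, with $m=\lfloor d/2\rfloor$.

Let $x\in X\le_3T$ have order $3$, with $\dim[V,x]=2s$. Up to an automorphism of $T$, we may take $x$ in $GL_m^\epsilon(q)$ with $s$ eigenvalues $\omega^{\pm1}$ and the others $1$. The signs may be chosen freely.

Let $q\ge4$ and suppose $X\ne T$.

* If $m=1$, then $P$ is cyclic, contrary to Lemma 2.1(c).
* If $m=2$, then $x^T$ meets only two subgroups of order $3$ in $P$, contrary to (F1).
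* If $m\ge3$, choose $x$ nonscalar. Then $X\ge SL_m^\epsilon(q)$, so $Q$ is noncyclic. Lemma 6.2 therefore applies to every conjugate of $X$, and $SL_m^\epsilon(q)$ fixes every point, which is absurd.

So $T$ is rigid. The last argument also applies to $L_d(2)$ for $d\ge6$, using $GL_{\lfloor d/2\rfloor}(4)$. The group $L_5(2)$ contains the rigid group $A_8$ with $3'$-index.

Now let $q=2$, with $T$ symplectic or orthogonal. If $m\ge5$, or if $m=4$ and $s\ne2$, choose the signs so that Lemma 6.2 applies. Then $|T:X|_3\le3$. Since $T$ has elements of order $9$, Lemma 2.2(c) gives $X=T$.

For $m=3$, the group $P=3\wr3$ has $6,30,8$ elements of order $3$ with $s=1,2,3$. For $m=4$ it follows that $42$ elements have $s=2$.

In $\Omega_8^+(2)$ these have $\theta=268800/42=6400$, which divides the order of no proper subgroup. So $\Omega_8^+(2)$ is rigid, and hence so are $Sp_8(2)$ and $\Omega_{10}^+(2)$.

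In $\Omega_8^-(2)$ the values of $\theta$ are $3264/6$, $182784/30$ and $304640/8$. Each numerator is divisible by $544$. The only maximal subgroup of order divisible by $17$ is $L_2(16){:}2$, which has only $272$ elements of order $3$. So $\Omega_8^-(2)$ is rigid.

### 6.2. Exceptional groups

Suzuki groups have order prime to $3$, and $E_6^{-\epsilon}(q)$ contains $F_4(q)$ with $3'$-index. In the other groups, $P$ normalises a central product $E=Y_1\cdots Y_k$ of subsystem subgroups $SL_3^\epsilon(q)$ [11, §§4.7, 4.10], where $k$ is as follows.

| Type | $G_2,\ {}^3D_4,\ {}^2F_4$ | $F_4$ | $E_6^\epsilon,\ E_7$ | $E_8$ |
|---|---|---|---|---|
| $k$ | 1 | 2 | 3 | 4 |

The $Y_i$ are accessible, and $N_P(Y_i)$ induces inner-diagonal automorphisms on $Y_i$. The group $C_P(E)$ is abelian of rank at most two, and is cyclic if $k=1$.

Let $q\ge4$, and let $X$ be core-free and 3-subnormal with $3\mid|X|$. The group $L_3^\epsilon(q)$ has no proper subgroup of 3-power index [13]. So by Lemmas 6.1 and 2.4, every point is fixed by some $Y_i$ or by a subgroup of order $3$ in $C_P(E)$. Some nontrivial element therefore has fixed point ratio at least $1/8$, and at least $1/2$ if $k=1$. This contradicts (F2) or (F1). The same argument applies in $\mathrm{Inndiag}(E_6^\epsilon(q))$.

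Let $q=2$. The inclusions
$$L_3(3)<{}^2F_4(2)',\qquad L_4(3)<F_4(2)<E_6(2),\qquad \Omega_7(3)<{}^2E_6(2)$$
have $3'$-index, so Proposition 4.1 gives rigidity. For ${}^3D_4(2)$, inequality (1) gives $n_{3'}<1512$. This fails for every maximal subgroup of index greater than $4095$.

In $E_l(2)$ with $l=7,8$, an element $x\in X$ of order $3$ lies in a maximal torus $3^l$. It acts as a nonscalar diagonal matrix on some subsystem subgroup $SU_7(2)$, where it has an eigenspace of dimension at least $3$. The proof of Lemma 6.2 uses only the accessibility of the subgroups $SU_3(2)$. It shows that $X$ contains all the coordinate ones.

Iterating, $X$ contains every subsystem $SU_3(2)$ for this torus. These generate a group that contains the torus and covers the derived group of the Weyl group. So $X$ has $3'$-index, and $X=T$.

## 7. Sporadic groups

All inspections below run over the known maximal subgroups [7, 9, 24], including novelties, with $n>4095$, $p\mid|H_0|$ and $O_p(H_0)=1$. We use two tests.

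**Size test.** Let $b_k$ be the minimum of $|x^T|/|P|$ over elements $x$ of order $k$, a power of $p$. By (1), if $X$ is subnormal in $H_0$ and $x\in X$ has order $k$, then $\min(|x^X|,|X|_{p'})>b_k$.

**Overgroup test.** Suppose $P\le K$ and $V=O_p(K)$, where $K/V$ is quasisimple with rigid simple quotient $L$. By Lemma 2.1, one of the following holds.

* **(I)** Some conjugate of $H_0$ meets $K$ in a group covering $L$. In particular, $H_0$ has a subgroup of $p'$-index with quotient $L$.
* **(II)** For all $p$-elements $x\in H_0$ we have $x^T\cap P\subseteq V$. In particular, $Q\le V$ and $\theta_T(x)>|x^T|/|V|$.

### 7.1. The prime 2

The group $M_{23}$ has no candidate $H_0$.

The group $M_{24}$ is rigid. To see this, use the action on the $759$ octads, with stabiliser $2^4{:}A_8$. A $2A$-element fixes one octad pointwise, $14$ with cycle type $2^4$, and $56$ with type $2^2$. A $2B$-element fixes $15$ octads, all with type $2^4$. The table in Section 3 now gives $\theta=11385/89$ and $5313/17$. Only $M_{23}$ has order divisible by either numerator, and it is not 2-subnormal [2, Theorem 1.5].

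The following lower bounds come from [7].

| $T$ | $b_2$ | $b_4$ | $b_8$ |
|---|---|---|---|
| $J_1$ | 182 | | |
| $J_3$ | 204 | 4000 | |
| $HS$ | 11 | | 5000 |
| $McL$ | | $10^4$ | |
| $He$ | | 5000 | |
| $Ru$ | | 1000 | $10^4$ |
| $Suz$ | | 1000 | $2\cdot10^5$ |
| $Co_3$ | | $2\cdot10^4$ | $10^6$ |
| $Fi_{22}$ | | 2200 | $10^6$ |
| $HN$ | | $10^5$ | $10^6$ |
| $O'N$ | 5580 | | |
| $Ly$ | $5\cdot10^6$ | | |

Apply the size test with $X=H_0$, with these exceptions: take $X=D_{10}$ for $5{:}4\times A_5<HS$, and $X=O_{3,2}(H_0)$ for the soluble 3-local subgroups of $Suz$ and $Fi_{22}$. Use $|x^X|$ for $O'N$ and $Ly$, and $|X|_{2'}$ otherwise. Three candidates remain, together with the single candidate in $J_2$.

* For $A_5<J_2$ and $7^{1+2}{:}(S_3\times3)<He$, the involutions lie in class $2B$. We have $\theta_{H_0}=5<2520/2^7$ and $\theta_{H_0}=147<187425/2^{10}$ respectively, contrary to (1).
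* For $L_2(29)<Ru$, take $K=2^{3+8}{:}L_3(2)$. Then (II) gives $\theta_T>593775/2^{11}>145=\theta_{H_0}$.
* For $\Omega_7(3)<Fi_{22}$, the class of $351$ involutions fuses to $2A$. The numerator of $\theta_T=3510/22$ does not divide $351$.

For the larger groups, use the overgroup test with the following $K$.

| $T$ | $Co_1,\ J_4,\ Fi_{24}'$ | $Co_2$ | $Th$ | $B$ | $M$ |
|---|---|---|---|---|---|
| $K$ | $2^{11}.M_{24}$ | $2^{1+8}.Sp_6(2)$ | $2^5.L_5(2)$ | $2^{9+16}.Sp_8(2)$ | $2^{10+16}.\Omega_{10}^+(2)$ |

No candidate satisfies (I). The only one involving $L$ is $Fi_{23}<B$, where $Sp_8(2)$ is maximal of even index. So $Q$ is elementary abelian when $V$ is, and has exponent at most $4$ otherwise. This leaves:

* $L_2(32){:}5$ and $43{:}14$ in $J_4$, and $29{:}14$ and $7^{1+2}{:}(S_3\times6)$ in $Fi_{24}'$, where (II) gives $\theta_T>10^6$;
* $L_2(11){:}2$ in $B$, where (II) gives $\theta_T>404$;
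* subgroups of $M$ of order less than $10^{12}$, where (II) gives $\theta_T>10^{12}$.

Each of these contradicts (1).

Finally, $Fi_{23}$ has a subgroup $L.2$ of odd index, with $L=2^2.U_6(2)$. No point stabiliser contains $L$, by Lemma 2.2(c). Since $U_6(2)$ is rigid, $P_\omega\cap L\le Z(L)$ for every $\omega$. Thus $|Q|\le8$, so $H_0=L_2(23)$ and $|Q|=8$. Then $Z(L)$ fixes every point, which is absurd.

### 7.2. The prime 3

The group $J_1$ has cyclic Sylow 3-subgroups.

In $J_3$, the group $P$ has $26$ elements of order $3$, so each $|x^T\cap P|$ is even and at most $26$. The numerators of $\theta$ are therefore divisible by $17\cdot19$, and $J_3$ is rigid.

In $M_{12}$ the values of $\theta$ are $1760/14$ and $2640/12$. The proper subgroups of order divisible by $33$ are $M_{11}$ and $L_2(11)$, and both have $\theta=55$. So $M_{12}$ is rigid.

By Lemma 2.1(c), the following groups are then rigid.

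| $T$ | $M_{22},M_{23},HS$ | $M_{24},J_4$ | $Ru$ | $Co_2$ | $Fi_{22}$ |
|---|---|---|---|---|---|
| Subgroup of $3'$-index | $A_7$ | $M_{12}$ | $L_3(3)$ | $U_6(2)$ | $\Omega_7(3)$ |

In $He$, the subgroup $3.A_7$ has $3'$-index. Rigidity of $A_7$ would force its centre to fix every point.

The groups $McL$, $Suz$ and $Ly$ have a subgroup $K=U_4(3)$ or $3.U_4(3)$ of $3'$-index. Take a point whose stabiliser meets $Z(K)$ trivially. By §4.3, its stabiliser in $K$ is $L_3(4)$. So $H_0\ge L_3(4)$ and $|H_0|_3=9$. The only candidate is $L_3(4){:}2<McL$. But then this $L_3(4)$ would lie in every conjugate of $K$.

For $J_2,O'N,HN,Th,M$, the number $b_3$ exceeds
$$20,\quad 10^6,\quad 6\cdot10^5,\quad 1.2\cdot10^5,\quad 6\cdot10^{19}$$
respectively. The size test with $X=H_0$ eliminates every candidate. The closest cases are $2^5.L_5(2)<Th$, which has a class of size $79360$, and $2^{1+8}.(A_5\times A_5).2<HN$, whose $3'$-part is $409600$.

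The groups $Fi_{23}$ and $B$ have a subgroup $P\Omega_8^+(3).3$ of $3'$-index. If $|Q|\ge9$, rigidity makes $P\Omega_8^+(3)$ fix every point. So $|Q|=3$.

* In $B$, this gives $|H_0|<10^8<b_3$.
* In $Fi_{23}$, it gives $H_0=L_2(23)$. No conjugate of $Q$ lies in $P\Omega_8^+(3)$, so $\theta_T\ge297285120/(2\cdot3^{12})>253=\theta_{H_0}$.

In $Co_3$ we have $P\le3^5{:}M_{11}$. Each of the eight nontrivial cosets of $3^5$ in $P$ contains elements of order $9$, and hence at most $81$ elements of order $3$. So $P$ has at most $890$ elements of order $3$. This gives $\theta_T>1591$ on class $3A$, and $\theta_T>19102$ on the other classes.

Every candidate except $HS$ and $M_{23}$ has an element with $\theta_{H_0}\le1120$. In these two, the elements of order $3$ lie in $3B$, and $\theta_{H_0}=15400$ and $7084$ respectively. So all candidates are excluded.

In $Fi_{24}'$, take the nonsplit extension $K=3^7{\cdot}\Omega_7(3)$. Alternative (I) would put $K$ in a point stabiliser, so (II) holds. Thus $Q$ is elementary abelian and $\theta_T>10^7$. But every candidate with such a $Q$ has a class of elements of order $3$ of size at most $40\cdot2^{15}$.

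In $Co_1$, take $K=3^6{:}2M_{12}$. Its orbits on $V\setminus\{1\}$ have lengths $24,264,440$, and no nonempty sum of these is divisible by $23$. So (II) gives $23\mid|H_0|$. But all such candidates have nonabelian $Q$.

In case (I), irreducibility of $V$ gives $|Q|=27$, and so $H_0=2^{11}{:}M_{24}$. As $Q$ is nonabelian, every point stabiliser in $K$ is a complement to $V$. So every $K$-orbit has length $729$ and contains a fixed point of a given element of order $11$. That element fixes at most $60$ points, whereas $n=8292375$. This is a contradiction.

## 8. The case $p\nmid|H_0|$

Now $p$ is arbitrary. Choose $x\in H$ of order $p$. Then $H_0\langle x\rangle\le_pT\langle x\rangle$, and we work in the latter group. Note that $p\mid|T|$, since otherwise $n_p=1$ and $x$ would fix every point.

### 8.1. The prime 2

Here $|H_0|$ is odd and $G\ne T$. By Liebeck and Saxl [19, Theorem 2], one of the following holds.

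1. $T$ is alternating.
2. $T=L_2(q)$ with $q\equiv3\pmod4$, and $H_0$ is a Borel subgroup.
3. $(T,H_0)=(J_3,19{:}9)$ or $(O'N,31{:}15)$.
4. $T=L_d^\epsilon(q)$ with $d$ an odd prime, and $H_0=S{:}d$ normalises a Singer subgroup $S$.

Proposition 3.1 excludes case 1. In case 2, [2, Theorem 1.5] shows that $q$ is a Mersenne prime, so $G=PGL_2(q)$. In case 3, $|x^{H_0}|$ is $19$ or $31$, while $|x^T|/|P|$ is $20520/2^8$ or $2624832/2^{10}$. This contradicts (1).

In case 4, $S\langle x\rangle$ is normal in $H_0\langle x\rangle$, so it is 2-subnormal. If $q$ is even, let $K$ be the normaliser of a transvection group. If $q$ is odd, let $K$ be the centraliser of an involution with eigenspaces of dimensions $1$ and $d-1$.

Then $K$ has odd index. Also $S\cap K=1$, since nontrivial elements of $S$ are irreducible. So $S\langle x\rangle\cap K=\langle y\rangle$ for an outer involution $y$, and $y\in O_2(K)$ by Lemma 2.1.

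For odd $q$, the group $C_T(y)$ is of orthogonal type, or of linear or unitary type over $\mathbb F_{\sqrt q}$. So $y$ does not centralise the component $SL_{d-1}^\epsilon(q)$ of $K$.

For even $q$, the element $y$ acts nontrivially on the Levi quotient of $K\cap T$. For $d\ge5$ it acts nontrivially on $SL_{d-2}^\epsilon(q)$. For $d=3$ it acts nontrivially on the Cartan subgroup, as $L_3(2)$ and $L_3(4)$ are excluded.

In both cases $y\notin O_2(K)$, a contradiction.

### 8.2. Odd primes

By [11, §§2.5, 4.9], $T$ is of Lie type, and $x$ is a diagonal automorphism, a field automorphism, or a graph or graph-field automorphism of order $3$ of $P\Omega_8^+(q)$ or ${}^3D_4(q)$.

**Diagonal automorphisms.** If $p\ge5$, then $T=L_d^\epsilon(q)$ and $x$ acts nontrivially on an accessible $SL_p^\epsilon(q)$. As $H_0\langle x\rangle$ is $p$-soluble, this contradicts Lemma 6.1.

For $p=3$, Lemma 6.2 and §6.2 cover everything except $T={}^2E_6(2)$. There every candidate $H_0$ has order divisible by $3$ [8].

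**Field automorphisms, $p=r$.** Write $q=q_0^p$. In $L_2(q)\langle x\rangle$, the elements of order $p$ in $xU$, for an $x$-invariant root group $U$, correspond to field elements of trace zero. So $\theta(x)=(q^2-1)/(q_0^2-1)$. This exceeds $\max(q+1,60)$, and hence the order of every $p'$-subgroup of $L_2(q)$.

This excludes $L_2(q)$. It also excludes all groups of rank at least two, by applying Lemma 2.1 to an $x$-invariant parabolic subgroup with Levi factor of type $A_1$.

In $U_3(q)$, Lemma 2.1(d), applied to a Borel subgroup modulo its unipotent radical, shows that $(q-1)/(q_0-1)$ divides $|H_0|$. But the $p'$-candidates have order dividing $6(q+1)^2$ or $3(q^2-q+1)$. In ${}^2G_2(q)$, all candidates have order divisible by $3$.

**Field automorphisms, $p\ne r$.** Suppose first that $P\cap T$ is cyclic. Then $|x^T\cap P|\le p$, so $\mathrm{fpr}(x)\ge1/p$. As $q\ge2^p$, (F1) gives $T=L_2(q)$. Now $q/q_0$ divides $|H_0|$ by Lemma 2.2(a), so $H_0$ is a Borel subgroup. Then $(q_0+1)/(q+1)\ge1/p$, which forces $q=8$.

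For ${}^2F_4(q)$ we have $|T|_p\le3(q+1)^2$, so Lemma 2.2(b) contradicts (F2). Thus we may assume that $T$ is not $L_2(q)$ or a Suzuki or Ree group. Then $C=C_T(x)$ is maximal in $T$ [5, Theorem 1].

Let $e$ be the order of $q$ modulo $p$. Choose a Sylow $\Phi_e$-torus defined over $\mathbb F_{q_0}$. Its normaliser contains $x$ and has $p'$-index [4; 11, §4.10].

Suppose $(q,p)\ne(8,3)$. We have $\Phi_e(q)=\Phi_e(q_0)\Phi_{ep}(q_0)$, and $q_0^{ep}-1$ has a primitive prime divisor $\ell\ne p$. Let $N\le T$ be the Sylow $\ell$-subgroup of the finite torus. Then $1\ne N=[N,x]$.

By Lemma 2.1(d), $H_0$ contains $N^c$ for every $c\in C$. Let $D\le H_0$ be the group these generate. Since $N\not\le C$, maximality gives $DC=T$. So $D\trianglelefteq T$, a contradiction.

Now let $(q,p)=(8,3)$. The subgroups used in Section 6 are defined over $\mathbb F_2$, so they may be chosen $x$-invariant. As $P\cap T$ is noncyclic, Lemmas 2.1 and 2.3 reduce us to $Sp_4(8)\langle x\rangle$ or $U_3(8)\langle x\rangle$.

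* In $Sp_4(8)\langle x\rangle$ we have $|x^T\cap P|=9$, so $\theta(x)=2^8\cdot7^2\cdot13$.
* For $U_3(8)$, compute in $PGU_3(8)\langle x\rangle$. The Sylow 3-subgroup of $PGU_3(8)$ is $9^2{:}3$. Its three cosets of $9^2$, multiplied by $x$, contain $9,27,27$ elements of order $3$, all conjugate to $x$. So $\theta(x)=76608/63=2^6\cdot19$.

Neither number divides the order of a proper subgroup of the corresponding simple group, a contradiction.

**Graph and graph-field automorphisms.** Here $p=3$. By Kleidman's lists (see [3]), the $3'$-candidates for $H_0$ are:

* $(q^4-q^2+1).4$ in ${}^3D_4(q)$;
* $(D_{2w}\times D_{2w}).2^2$ in $P\Omega_8^+(q)$, where $w=(q^2+1)/(2,q-1)$;
* $Sz(8)$ in $P\Omega_8^+(5)$.

In the second case, an $x$-invariant Sylow 2-subgroup of $H_0$ has order $16$. Its unique involution inverting $O(H_0)$ is fixed by $x$. Since $|x^{H_0}|_2\equiv1\pmod3$, we get $|x^{H_0}|_2\le4$.

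Let $r\ne3$. Then $|C_T(x)|\le|G_2(q)|$ and $|T|_3\le3(q+1)^4$. So
$$\theta(x)\ge\frac{|T|}{3(q+1)^4|G_2(q)|}.$$
This exceeds $|H_0|$ unless $T=\Omega_8^+(2)$.

In that group, an element of order $3$ in $Z(P)\cap T$ has at least $89600$ conjugates. Each must commute with a member of $x^{H_0}$. But $|x^{H_0}|\le100$, and $C_T(x)$ has at most $728$ elements of order $3$. This is a contradiction.

Let $r=3$, and let $K$ be the normaliser of a long root group, chosen to contain $x$. In ${}^3D_4(q)$, the element $x$ induces a field automorphism on the Levi factor $L_2(q^3)$, which was excluded above.

In $P\Omega_8^+(q)$, it permutes three Levi factors $L_2(q)$ cyclically, so $\theta_K(x)\ge|L_2(q)|_{3'}^2\ge16$. But $|K|$ is prime to $w$, so $H_0\cap K$ is a 2-group and $|x^{H_0\cap K}|\le4$. This contradicts (1).

## 9. Proof of the Theorem

Suppose $G$ has Property $(*)_p$. If $n>4095$, Sections 3–8 leave only the following:

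* the natural actions of $A_n$ and $S_n$, with $pn_p>n$;
* $PGL_2(q)$ on $q+1$ points, with $q$ a Mersenne prime and $p=2$;
* $T=L_2(q)$ with $q$ even, $H_0=D_{2(q+1)}$ and $p=2$.

If $n\le4095$, then by [2, §4.5] either (a) or (c) holds, or $G$ belongs to this last family. The action of $L_2(5)$ of degree $6$ is its member with $q=4$.

It remains to decide which groups in this family have Property $(*)_2$. The socle has it [2, §4.5], and hence so does $G$ when $|G:T|$ is odd.

The group $P\cap T$ is elementary abelian of order $q$. It has $q-1$ orbits of length $q/2$, and these are the fixed point sets of its $q-1$ involutions. If $|G:T|$ is even, then $P$ contains a field automorphism that moves one of these involutions. So $P$ has an orbit longer than $n_2=q/2$, and Property $(*)_2$ fails. This gives (b).

Conversely, the groups in (a) and (c) have Property $(*)_p$ by [2, Lemma 2.4 and §4.5]. ∎
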